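\documentclass[a4paper, 12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[top=20truemm, left=20truemm, right=20truemm]{geometry}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{prop}[dfn]{Proposition}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\BAut}{\operatorname{BAut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}

\title{Continuous fields of Cuntz algebras and pairs of isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of T. Sogabe's theorem that, over a finite CW-complex, the continuous fields of the Cuntz algebra $\cO_{n+1}$ correspond bijectively to those of $\M_n(\cO_\infty)$.
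Both automorphism groups act on the space of unital embeddings of $\cO_2$ into $\cO_{n+1}\otimes\M_n(\cO_\infty)$, and two explicit formulas show that both orbit maps are weak homotopy equivalences.
The Borel construction then identifies the two classifying spaces.
\end{abstract}

\section{Introduction}
The aim of this note is a short proof of the main theorem of \cite{S2}.
For a connected finite CW-complex $X$, T. Sogabe constructed there a natural map
$$T_X : [X, \BAut(\cO_{n+1})]\to [X, \BAut(\M_n(\cO_\infty))]$$
between the sets of isomorphism classes of continuous fields, and proved that it is bijective \cite[Th. 3.8]{S2}.
He also showed in \cite[Prop. 3.4]{S2} that
\begin{equation}\label{crit}
T_X([\cO])=[\cB]\quad\Longleftrightarrow\quad [1]_0=0\ \text{ in }\ K_0(\cO\otimes_{C(X)}\cB).
\end{equation}

His proof lifts $\cO$ to a Cuntz--Toeplitz extension by \cite{S1}, inverts the ideal in the group of M. Dadarlat and U. Pennig \cite{DP}, and finds $\cB$ as a corner of the inverse with the help of parametrized KK-theory.
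After a uniqueness argument, bijectivity is checked on spheres and extended by Brown's representability theorem.
In \cite{S3}, he obtained a bijection for every pair of reciprocal Kirchberg algebras, using Spanier--Whitehead duality for $C(X)$-algebras and the Kirchberg--Gabe existence theorem.
These are the two proofs known to us.
Only the original pair is considered here.

Our starting point is the right-hand side of (\ref{crit}).
The simplest reason for a unit to vanish in $K_0$ is a pair of isometries whose range projections add up to $1$.
Let $V$ be the space of all such pairs in $\cO_{n+1}\otimes\M_n(\cO_\infty)$.
The two automorphism groups have commuting actions on $V$, and we check that each orbit map is a weak homotopy equivalence (Lemma \ref{orbit}).
It follows formally that the homotopy quotient of $V$ by the product group is weakly equivalent to both classifying spaces.
This yields the map $T_X$, its bijectivity and (\ref{crit}) at the same time (Theorem \ref{main}), with none of the tools in the previous paragraph.
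Beyond standard K-theory and homotopy theory, we use only Theorems \ref{unitary} and \ref{dad}, which describe the unitary group of a Kirchberg algebra and the underlying spaces of $\Aut(\cO_{n+1})$ and $\Aut(\cO_\infty)$.
They rest on the structure theory of Kirchberg algebras, but they concern one algebra at a time and also underlie the earlier proofs.
In Corollary \ref{same}, we verify that our map is the one defined in \cite{S2}.

The closest precursor of Lemma \ref{orbit} is \cite[Lem. 2.10]{S2} (see the attribution given there), where the row of generators of $\cO_{n+1}$ is used to compute the class of the unit for certain fields over a suspension.
The passage from $V$ to the classifying spaces is a homotopical form of the classical fact that a bitorsor identifies the principal bundles of its two groups (see \cite{G}).

\section{Preliminaries}
\subsection{Notation}
We fix $n\geq 1$ and put
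$$A:=\cO_{n+1},\qquad B:=\M_n(\cO_\infty),\qquad D:=A\otimes B,\qquad G:=\Aut(A),\qquad H:=\Aut(B).$$
The algebras $A$, $B$ and $\M_m(D)$ are unital Kirchberg algebras.
Automorphism groups carry the point-norm topology, and unitary groups $U(\cdot)$ the norm topology.
We write $S_1,\dots,S_{n+1}$ for the generating isometries of $A$, $e_{ij}\in B$ for the standard matrix units, and $\K$ for the compact operators.

By \cite{C}, the groups $K_0(A)=\Z_n$ and $K_0(B)=\Z$ are generated by $[1]_0$ and $[e_{11}]_0$ respectively, both $K_1$-groups vanish, and two non-zero projections of $B$ with the same $K_0$-class are Murray--von Neumann equivalent.
Consider the $*$-homomorphisms
$$\iota : A\ni a\mapsto a\otimes e_{11}\in D,\qquad \kappa : B\ni b\mapsto 1\otimes b\in D.$$
The K\"unneth theorem \cite[Th. 23.1.3]{B} shows that $K_*(\iota)$ is bijective.
Since $\iota(1)=\kappa(e_{11})$, the map $K_*(\kappa)$ is surjective.

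All continuous fields are locally trivial and are identified with their section algebras.
(For separable unital fields of $\cO_{n+1}$ over a finite CW-complex, local triviality is automatic by \cite[Th. 1.1]{D1}.)
Let $\rE G\to\rB G$ and $\rE H\to \rB H$ be the universal principal bundles.
The fields of $A$ and of $B$ over a finite CW-complex $X$ are classified by the homotopy sets $[X,\rB G]$ and $[X,\rB H]$.
Based homotopy sets are written $[\,\cdot\,,\cdot\,]_0$.

Recall that fiber bundles are Serre fibrations, and that a weak homotopy equivalence induces bijections on $[X,\cdot\,]$ and $[X,\cdot\,]_0$ for every CW-complex $X$ \cite[Prop. 4.48, 4.22]{H}.
By the five lemma, a map of fiber bundles over a common base which is a weak homotopy equivalence on the fibers is one on the total spaces.

\subsection{The homotopy groups of $\Aut(\cO_{n+1})$ and $\Aut(\M_n(\cO_\infty))$}
\begin{thm}[{\cite[Th. 2.1.5, Lem. 2.1.7]{P}}]\label{unitary}
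For a unital Kirchberg algebra $C$ and $k\geq 0$, the canonical map $\pi_k(U(C))\to K_1(C_0(\mathbb{R}^k)\otimes C)=K_{k+1}(C)$ is an isomorphism.
\end{thm}
Consequently, for a $*$-homomorphism $\varphi : C\to C'$ between such algebras, unital or not, the map
$$U(\varphi) : U(C)\ni v\mapsto \varphi(v)+1-\varphi(1)\in U(C')$$
induces $K_{k+1}(\varphi)$ on $\pi_k$.

\begin{thm}[{\cite[Th. 7.4 and its proof]{D1}, \cite[Cor. 3.1]{DW}}]\label{dad}
\mbox{}

1) The map $u : G\ni\alpha\mapsto\sum_{i=1}^{n+1}\alpha(S_i)S_i^*\in U(A)$ is a weak homotopy equivalence.

2) The space $\Aut(\cO_\infty)$ is weakly contractible.
\end{thm}

The next lemma is a special case of \cite[Th. 5.9]{D2}.
We include a proof by the usual matrix unit argument (cf. \cite{DP2}).
\begin{lem}\label{piH}
The group $\pi_k(H)$ is trivial for even $k\geq 0$, and is isomorphic to $\Z_n$ for odd $k$.
\end{lem}
\begin{proof}
Let $P$ be the space of systems of matrix units $(f_{ij})_{i,j=1}^n$ in $B$ with $\sum_i f_{ii}=1$.
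For such a system, we have $n[f_{11}]_0=n[e_{11}]_0$ in $K_0(B)=\Z$, so there is $w\in B$ with $w^*w=e_{11}$ and $ww^*=f_{11}$.
The unitary $\sum_i f_{i1}we_{1i}$ conjugates $(e_{ij})$ to $(f_{ij})$.
When $\|f_{11}-e_{11}\|<1$, a continuous choice is $w=f_{11}(e_{11}f_{11}e_{11})^{-1/2}$, the inverse being taken in $e_{11}Be_{11}$.
Thus $U(B)$, and hence $H$, acts transitively on $P$ with continuous local sections.
Since the relative commutant of $\{e_{ij}\}$ is $1\otimes\cO_\infty$, we obtain two fiber bundles
$$\Aut(\cO_\infty)\to H\to P,\qquad U(\cO_\infty)\to U(B)\to P.$$
The first gives $\pi_k(H)\cong\pi_k(P)$ by Theorem \ref{dad}, 2).
By Theorem \ref{unitary}, the groups $\pi_k(U(\cO_\infty))$ and $\pi_k(U(B))$ vanish for even $k$, and the map between them is $\Z\xrightarrow{n}\Z$ for odd $k$.
The exact sequence of the second bundle finishes the proof.
\end{proof}

\section{The main theorem}
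For $m\geq 1$, we consider the space of rectangular unitary matrices
$$V_m:=\{t\in \M_{m,m+1}(D)\mid tt^*=1_m,\ t^*t=1_{m+1}\}$$
with the norm topology.
The group $G\times H$ acts continuously on $V_m$, with $(\alpha,\beta)$ applying $\alpha\otimes\beta$ to each entry.
The space $V:=V_1$ consists of the pairs of isometries $(t_1,t_2)$ in $D$ with $t_1t_1^*+t_2t_2^*=1$.
It contains the point $s=(s_1,s_2)$ given by
$$s_1:=\sum_{i=1}^nS_i\otimes e_{1i},\qquad s_2:=S_{n+1}\otimes e_{11}+1\otimes(1-e_{11}).$$
Indeed, both elements are isometries, and $s_1s_1^*=\sum_{i=1}^nS_iS_i^*\otimes e_{11}=1-s_2s_2^*$.

The map $t\mapsto t(s\oplus 1_{m-1})^*$ is a homeomorphism $V_m\to U(\M_m(D))$, whose inverse is right multiplication by $s\oplus 1_{m-1}$.
These homeomorphisms turn the equivariant map
\begin{equation}\label{stab}
V\ni t\mapsto t\oplus 1_{m-1}\in V_m
\end{equation}
into the standard inclusion $U(D)\to U(\M_m(D))$.
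By Theorem \ref{unitary}, the spaces $V_m$ are therefore path connected, and (\ref{stab}) is a weak homotopy equivalence.

\begin{lem}\label{orbit}
The orbit maps $G\ni\alpha\mapsto\alpha\cdot s\in V$ and $H\ni\beta\mapsto\beta\cdot s\in V$ are weak homotopy equivalences.
\end{lem}
\begin{proof}
We identify $V$ with $U(D)$ by $t\mapsto ts^*=t_1s_1^*+t_2s_2^*$.
For $\alpha\in G$, we have
$$(\alpha\cdot s)s^*=\sum_{i=1}^{n+1}\alpha(S_i)S_i^*\otimes e_{11}+1\otimes(1-e_{11}).$$
So the first orbit map is $U(\iota)\circ u$, a weak homotopy equivalence by Theorems \ref{unitary} and \ref{dad}, 1).

For the second one, let $\lambda(d):=s_1ds_1^*+s_2ds_2^*$.
This unital endomorphism of $D$ is the orthogonal sum of two conjugations by isometries, so it acts on $K_*(D)$ as multiplication by $2$.
For $v\in U(B)$, we have
$$(\Ad v\cdot s)s^*=\sum_{j=1}^2\kappa(v)s_j\kappa(v)^*s_j^*=\kappa(v)\,\lambda(\kappa(v))^*.$$
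Pointwise multiplication in $U(D)$ induces the group law of $\pi_k(U(D))$.
Hence the composition $U(B)\xrightarrow{\Ad}H\to U(D)$ induces on $\pi_k$ the map
$$K_{k+1}(\kappa)-2K_{k+1}(\kappa)=-K_{k+1}(\kappa),$$
which is surjective.
It follows that $\pi_k(H)\to\pi_k(U(D))\cong K_{k+1}(A)$ is surjective.
The two groups have the same finite order by Lemma \ref{piH}, so this map is bijective for every $k\geq 0$.
\end{proof}

Now we form the Borel constructions
$$W_m:=(\rE G\times \rE H)\times_{G\times H}V_m,\qquad W:=W_1.$$
The space $W_m$ is a fiber bundle over $\rB G\times\rB H$ with fiber $V_m$.
Let $p : W\to\rB G$ and $q : W\to\rB H$ be the two components of the projection of $W$.

\begin{prop}\label{borel}
Both $p$ and $q$ are weak homotopy equivalences.
\end{prop}
\begin{proof}
The map $p$ is a composition of two fiber bundle projections, hence a Serre fibration, and its fiber is $\rE H\times_HV$.
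The map $\rE H\ni y\mapsto [y,s]\in \rE H\times_HV$ is a map of bundles over $\rB H$.
As $[y\beta,s]=[y,\beta\cdot s]$, it is the orbit map $H\to V$ on each fiber, and so it is a weak homotopy equivalence by Lemma \ref{orbit}.
Since $\rE H$ is contractible, the fiber of $p$ is weakly contractible, which proves the claim for $p$.
Exchanging $G$ and $H$ proves it for $q$.
\end{proof}

\begin{dfn}
For a CW-complex $X$, we put $T_X:=q_*\circ (p_*)^{-1} : [X,\rB G]\to[X,W]\to[X,\rB H]$.
\end{dfn}

\begin{thm}[{cf. \cite[Th. 3.8, Prop. 3.4]{S2}}]\label{main}
For every CW-complex $X$, the map
$$T_X : [X, \BAut(\cO_{n+1})]\to [X, \BAut(\M_n(\cO_\infty))]$$
is a bijection, natural in $X$.
If $X$ is finite, and $\cO$ and $\cB$ are continuous fields of $\cO_{n+1}$ and of $\M_n(\cO_\infty)$ over $X$, then $T_X([\cO])=[\cB]$ holds exactly when $[1]_0=0$ in $K_0(\cO\otimes_{C(X)}\cB)$.
\end{thm}
\begin{proof}
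The first statement is immediate from Proposition \ref{borel}.

For the second, note that the graph of $T_X$ is the image of $[X,W]$ in $[X,\rB G]\times[X,\rB H]$.
It is also the image of $[X,W_m]$ for every $m$, because (\ref{stab}) induces a weak homotopy equivalence $W\to W_m$ over $\rB G\times\rB H$.
Let $f : X\to\rB G$ and $g : X\to\rB H$ classify $\cO$ and $\cB$.
By homotopy lifting, for each $m$ we have $T_X([\cO])=[\cB]$ if and only if $(f,g)$ lifts to $W_m$.

The algebra $\cO\otimes_{C(X)}\cB$ consists of the sections of $(f,g)^*(\rE G\times\rE H)\times_{G\times H}D$.
A lift of $(f,g)$ to $W_m$ is a section of the associated bundle with fiber $V_m$, that is, a matrix
$$t\in\M_{m,m+1}(\cO\otimes_{C(X)}\cB)\quad\text{with}\quad tt^*=1_m,\quad t^*t=1_{m+1}.$$
By the definition of $K_0$, such a matrix exists for some $m\geq 1$ if and only if $[1]_0=0$.
\end{proof}

It remains to compare $T_X$ with the map of \cite{S2}, whose definition we recall.
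Let $X$ be a connected finite CW-complex, and let $0\to\K\to E_{n+1}\to\cO_{n+1}\to 0$ be the Cuntz--Toeplitz extension.
The unit generates $K_0(E_{n+1})=\Z$, and a minimal projection of $\K$ has class $-n$ there.
The construction in \cite{S2} starts from a presentation $\cO=\cE/\cA$, provided by \cite{S1}, in which $\cE$ is a field of $E_{n+1}\otimes\cO_\infty$ and $\cA$ is its ideal with fiber $\K\otimes\cO_\infty$.
The invariant $\mathfrak{b}_{\cO_\infty}([\cO])$ is the class of $\cA$ in the group of fields of $\K\otimes\cO_\infty$ under $\otimes_{C(X)}$ (see \cite{DP}).
The image of $[\cO]$ is defined in \cite[Th. 3.1, Def. 3.3]{S2} as the unique class $[\cB]$ such that
\begin{itemize}
\item[(a)] $[\K\otimes\cB]=-\mathfrak{b}_{\cO_\infty}([\cO])$, that is, the field $\cA\otimes_{C(X)}(\K\otimes\cB)$ is trivial;
\item[(b)] the class $[1]_0\in K_0(\cE\otimes_{C(X)}\cB)$ comes from $K_0(\cA\otimes_{C(X)}\cB)$.
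\end{itemize}

\begin{cor}\label{same}
A field $\cB$ of $\M_n(\cO_\infty)$ satisfies {\rm (a)} and {\rm (b)} if and only if $[\cB]=T_X([\cO])$.
Thus the map of \cite{S2} is well defined and equals the bijection $T_X$.
\end{cor}
\begin{proof}
The sequence
$$0\to\cA\otimes_{C(X)}\cB\to\cE\otimes_{C(X)}\cB\to\cO\otimes_{C(X)}\cB\to 0$$
is exact by local triviality and the nuclearity of $B$.
By half-exactness of $K_0$ and Theorem \ref{main}, condition (b) is equivalent to $[\cB]=T_X([\cO])$.

That (b) implies (a) is seen as in \cite[Prop. 3.4]{S2}.
Let $a\in K_0(\cA\otimes_{C(X)}\cB)$ be a preimage of $[1]_0$.
Over each point of $X$, the inclusion of the ideal induces $\Z\xrightarrow{-n}\Z$ on $K_0$, and the unit has class $n$.
So $a$ restricts to a generator of $K_0$ in every fiber.
A field of $\K\otimes\cO_\infty$ over $X$ carrying such a class is trivial; this is \cite[Th. 1.2]{D1} for the fiber $\K\otimes\cO_\infty$, which is KK-equivalent to $\mathbb{C}$.
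Hence $\cA\otimes_{C(X)}\cB$ is trivial, and (a) follows.
\end{proof}

The group isomorphism of \cite[Cor. 3.9]{S2} is also immediate.
\begin{cor}
Let $SX$ be the reduced suspension of a pointed connected finite CW-complex $X$.
Then $T_{SX}$ induces an isomorphism of groups $[X,\Aut(\cO_{n+1})]\cong[X,\Aut(\M_n(\cO_\infty))]$.
\end{cor}
\begin{proof}
Fix a base point of $W$, and take its images as the base points of $\rB G$ and $\rB H$.
The groups $G$ and $H$ are path connected, so these three spaces are simply connected, and free and based homotopy classes agree below.
Proposition \ref{borel} gives group isomorphisms
\[[X,G]\cong[SX,\rB G]_0\xleftarrow{\ p_*\ }[SX,W]_0\xrightarrow{\ q_*\ }[SX,\rB H]_0\cong[X,H].\qedhere\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{B} B. Blackadar, \emph{K-theory for operator algebras}, 2nd ed., Cambridge University Press, 1998.
\bibitem{C} J. Cuntz, K-theory for certain C*-algebras, Ann. of Math. 113 (1981), 181--197.
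\bibitem{D1} M. Dadarlat, Continuous fields of C*-algebras over finite dimensional spaces, Adv. Math. 222 (2009), 1850--1881.
\bibitem{D2} M. Dadarlat, The homotopy groups of the automorphism group of Kirchberg algebras, J. Noncommut. Geom. 1 (2007), 113--139.
\bibitem{DP} M. Dadarlat and U. Pennig, A Dixmier--Douady theory for strongly self-absorbing C*-algebras, J. Reine Angew. Math. 718 (2016), 153--181.
\bibitem{DP2} M. Dadarlat and U. Pennig, A Dixmier--Douady theory for strongly self-absorbing C*-algebras II: the Brauer group, J. Noncommut. Geom. 9 (2015), 1137--1154.
\bibitem{DW} M. Dadarlat and W. Winter, On the KK-theory of strongly self-absorbing C*-algebras, Math. Scand. 104 (2009), 95--107.
\bibitem{G} J. Giraud, \emph{Cohomologie non ab\'elienne}, Grundlehren Math. Wiss. 179, Springer, 1971.
\bibitem{H} A. Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.
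\bibitem{P} N. C. Phillips, A classification theorem for nuclear purely infinite simple C*-algebras, Doc. Math. 5 (2000), 49--114.
\bibitem{S1} T. Sogabe, A topological invariant for continuous fields of the Cuntz algebras, arXiv:2002.06807.
\bibitem{S2} T. Sogabe, A topological invariant for continuous fields of Cuntz algebras II, arXiv:2010.00750.
\bibitem{S3} T. Sogabe, The reciprocal Kirchberg algebras, arXiv:2204.11199.
\end{thebibliography}

\end{document}
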